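\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, enumerate, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Flawlessness of $h$-vectors of bipartite edge rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35, 05E40, 13F65, 52B20}
\keywords{Edge ring, flawless, $h$-vector, interior polynomial, polymatroid}

\begin{document}

\begin{abstract}
Hibi conjectured in 1989 that the $h$-vector $(h_0,\ldots,h_s)$ of a standard graded Cohen--Macaulay domain satisfies
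\[
h_i\le h_{s-i}\quad\text{for }\ 0\le i\le \lfloor s/2\rfloor .
\]
The conjecture is false in general. We prove it for the edge ring of every bipartite graph, and show in addition that the first half of the $h$-vector is nondecreasing and that the $g$-vector is an $O$-sequence. The same holds for the interior polynomial of every polymatroid that is representable in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{edge ring} of a finite simple graph $G$ over a field $F$ is the algebra
\[
F[G]:=F[x_ux_v~:~ uv \text{ is an edge of } G],
\]
graded so that its generators have degree one. If $G$ is bipartite, then $F[G]$ is a normal, hence Cohen--Macaulay, domain \cite{SVV94,OH98}. The numerator $h_0+h_1t+\cdots+h_st^s$ of its Hilbert series, where $h_s\neq0$, does not depend on $F$. We call $(h_0,\ldots,h_s)$ the \emph{$h$-vector} of $F[G]$.

These vectors occur in several subjects. In algebra, they include the $h$-vectors of ladder determinantal rings of $2$-minors. In discrete geometry, they are the $h^*$-vectors of root polytopes of bipartite graphs. In combinatorics, they are the coefficient sequences of K\'alm\'an's \emph{interior polynomials}, which extend the specialization $T(x,1)$ of the Tutte polynomial from graphs to hypergraphs \cite{Ka13,KP17}. For plane graphs they also give the top part of the HOMFLY polynomial of a positive special alternating link \cite{KM17}.

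A sequence $(h_0,\ldots,h_s)$ is \emph{flawless} if $h_i\le h_{s-i}$ for all $i\le s/2$, and \emph{strongly flawless} if $h_i\le h_j$ whenever $i\le j\le s-i$. Its \emph{$g$-vector} is
\[
(h_0,\,h_1-h_0,\,\ldots,\,h_{\lceil s/2\rceil}-h_{\lceil s/2\rceil-1}).
\]
An \emph{$O$-sequence} is the Hilbert function of a standard graded algebra. Hibi \cite{Hi89} conjectured that the $h$-vector of every standard graded Cohen--Macaulay domain is flawless. Stanley \cite{Sta91} proved the weaker inequalities $h_0+\cdots+h_i\le h_s+\cdots+h_{s-i}$, but Niesi and Robbiano \cite{NR93} found a counterexample to the conjecture itself. What remains is to decide for which natural families of domains it is true. We consider the following case.

\begin{problem}\label{prob}
Is the $h$-vector of the edge ring of every bipartite graph flawless? Is it even strongly flawless?
\end{problem}

Two special cases are well understood. If $F[G]$ is Gorenstein, then a theorem of Bruns and R\"omer \cite{BR07} identifies its $h$-vector with that of a simplicial polytope. If all vertices in one color class of $G$ have degree two, then the $h$-vector is that of the independence complex of a graphic matroid. It is then strongly flawless by Chari \cite{Ch97}, and its $g$-vector is an $O$-sequence by Swartz \cite{Sw03} and Hausel \cite{Ha05}. More recently, Hatasa \cite{Hat26} gave a criterion for the $h$-vector of $F[G]$ to be symmetric, and Hatasa and Matsushita \cite{HM26} studied the almost Gorenstein case. Hibi and Miyashita \cite{HiMi26} proved unimodality for standard graded nearly Gorenstein Ehrhart rings, and Thawinrak \cite{Th26} proved log-concavity for a family of interior polynomials. To our knowledge, both parts of Problem~\ref{prob} have remained open for general bipartite graphs.

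The usual way to prove such inequalities is to find a \emph{$g$-element} in an Artinian reduction $A$ of the ring. This is a linear form $z$ such that $z^{j-i}\colon A_i\to A_j$ is injective whenever $i\le j\le s-i$. For edge rings this approach cannot succeed, since there are bipartite graphs for which no Artinian reduction has a $g$-element (Example~\ref{ex:theta}).

Broken circuit complexes present the same obstacle \cite{Sw03}, and Juhnke-Kubitzke and Le \cite{JKL18} found a way around it. Their idea is to set the ring aside and argue inside a minor-closed class. Deletion and contraction reduce flawlessness to the flawlessness of minors, up to an error term. A single positivity theorem from outside, in their case unimodality \cite{Hu15,ADH23}, then takes care of the error. Our proof for edge rings also uses deletion and contraction. The minors that arise are no longer graphs, so we work in the larger class of representable polymatroids. Our main result is the following.

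\begin{theorem}\label{main}
Let $P$ be a polymatroid that is representable over a field of characteristic zero, and let $h_0+h_1t+\cdots+h_st^s$, with $h_s\ne0$, be its interior polynomial. Then $(h_0,\ldots,h_s)$ is the Hilbert function of a standard graded algebra that has a $g$-element. In particular, it is strongly flawless, and its $g$-vector is an $O$-sequence.
\end{theorem}

This answers both parts of Problem~\ref{prob} affirmatively (Corollary~\ref{cor:edge}). The proof also gives a concrete meaning to the $h$-vector of $F[G]$. Consider the rational matrices that are supported on the edges of $G$ and have all row and column sums zero. Then $h_i$ is the dimension of the span of the $i\times i$ minors, viewed as functions on this space of matrices.

The proof goes as follows. The interior polynomial satisfies a deletion-contraction formula (Lemma~\ref{lem:dc}). The treatment of the error term in \cite{JKL18} relies on series classes, which need not exist in our setting (Example~\ref{ex:K44}). We run the induction on vector spaces instead of numbers. To a representation of $P$ we attach two subspaces $A\subseteq B$ of an exterior algebra. Deletion-contraction bounds $A$ from below and $B$ from above (Lemmas~\ref{lem:lower} and~\ref{lem:upper}), which forces both to have the interior polynomial as their Hilbert series. The inequalities then follow from the Lefschetz property of the Boolean lattice (Lemma~\ref{lem:lef}).

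For matroids, $A$ is essentially the algebra studied by Wagner \cite{Wa99} and by Postnikov, Shapiro and Shapiro \cite{PSS99}. Squeezing a Hilbert function between two deletion-contraction estimates is a familiar device in that theory; see \cite{AP10}. The definition of $B$ imitates the primary decomposition of products of linear ideals due to Conca and Herzog \cite{CH03}. We do not use the results of these papers.

Section~\ref{sec2} recalls polymatroids, interior polynomials and their relation to edge rings. In Section~\ref{sec3} we prove Theorem~\ref{main} and derive its consequences. Section~\ref{sec4} shows that the result does not extend to toric rings of digraphs, and states two open problems.

\section{Preliminaries}\label{sec2}

\subsection{Polymatroids}

Let $W$ be a finite set. We write $e_w$, for $w\in W$, for the standard basis vectors, and we put $u(T)=\sum_{w\in T}u_w$ for $u\in\mathbb{Z}^W$ and $T\subseteq W$.

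\begin{definition}
Let $f\colon 2^W\to\mathbb{N}$ be nondecreasing and submodular, with $f(\emptyset)=0$. The \emph{polymatroid} with rank function $f$ is the set
\[
P=\{u\in\mathbb{N}^W~:~ u(T)\le f(T)\text{ for all }T\subseteq W,\ \ u(W)=f(W)\}.
\]
Its members are called \emph{bases}.
\end{definition}

A polymatroid is nonempty and has the \emph{exchange property}: if $u,u'\in P$ and $u_w>u'_w$, then $u-e_w+e_v\in P$ for some $v\neq w$. See, e.g., \cite[Section 3]{BKP22}.

From now on $\kk$ is a field of characteristic zero. An \emph{arrangement} is a family $\cL=(L_w)_{w\in W}$ of subspaces of a finite-dimensional $\kk$-vector space $K$. The subspaces may be zero or repeated, and they need not span $K$. Put $L_T=\sum_{w\in T}L_w$. Then $f(T)=\dim L_T$ is the rank function of a polymatroid $P(\cL)$. Polymatroids of this form are called \emph{representable} over $\kk$.

We need three kinds of minors. Fix $w\in W$.
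\begin{itemize}
\item The \emph{deletion} $\cL-w$ is the arrangement $(L_v)_{v\neq w}$ in $K$.
\item The \emph{contraction} $\cL/w$ is the arrangement $((L_v+L_w)/L_w)_{v\ne w}$ in $K/L_w$.
\item We call $w$ a \emph{coloop} if $L_w\cap L_{W-w}=0$; this includes the case $L_w=0$. Suppose that $w$ is not a coloop. As $\kk$ is infinite, there is a linear form $\varphi$ on $K$ such that
\begin{equation}\label{eq:generic}
\varphi(L_T\cap L_w)\neq0\quad\text{for all } T\subseteq W-w \text{ with } L_T\cap L_w\neq 0 .
\end{equation}
The \emph{partial deletion} $\cL'$ is obtained from $\cL$ by replacing $L_w$ with its hyperplane $L'_w=L_w\cap\ker\varphi$.
\end{itemize}
Each of these operations decreases the \emph{size} $|W|+\sum_v\dim L_v$ of the arrangement. By \eqref{eq:generic}, every $T\subseteq W-w$ satisfies
\begin{equation}\label{eq:cases}
L_T+L'_w=L_T+L_w\qquad\text{or}\qquad L_T\cap L_w=0 .
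\end{equation}

\subsection{Interior polynomials and edge rings}

Let $P\subseteq\mathbb{N}^W$ be a polymatroid, and order $W$ linearly. An element $w$ is \emph{inactive} for a basis $u$ if $u-e_w+e_v\in P$ for some $v<w$. The \emph{interior polynomial} of $P$ is
\[
h(P;t)=\sum_{u\in P}t^{\,\#\{w~:~w\text{ is inactive for }u\}} .
\]
It does not depend on the order \cite{Ka13}. We abbreviate $h(P(\cL);t)$ to $h(\cL;t)$, and denote its coefficients by $h_i(\cL)$. For $W=\emptyset$ it equals $1$.

The next lemma is a form of the slicing recursion for polymatroids; compare \cite{BKP22,GJK}. We include the short proof.

\begin{lemma}[Deletion-contraction]\label{lem:dc}
Let $w$ be the largest element of $W$. Then
\[
h(\cL;t)=
\begin{cases}
h(\cL-w;t)&\text{if $w$ is a coloop},\\
h(\cL';t)+t\,h(\cL/w;t)&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $P=P(\cL)$ and $a=\dim L_w$. Since $w$ is the largest element, the exchanges that decide whether some $v\ne w$ is inactive do not change the $w$-coordinate. If $w$ is a coloop, then $P=P(\cL-w)\times\{a\}$ and $w$ is never inactive. This proves the first case.

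Let $w$ not be a coloop. By \eqref{eq:cases}, the rank function $f'$ of $\cL'$ is given by
\[
f'(T)=f(T),\qquad f'(T\cup w)=\min\{f(T\cup w),\,f(T)+a-1\}
\]
for $T\subseteq W-w$. Moreover $f'(W)=f(W)$. Hence $P(\cL')=\{u\in P: u_w\le a-1\}$. An exchange with a smaller element never increases $u_w$. So a basis of $P(\cL')$ has the same inactive elements in $P(\cL')$ as in $P$, and these bases contribute $h(\cL';t)$.

The remaining bases have $u_w=a$. Since $f(T\cup w)-a\le f(T)$, they form the set $P(\cL/w)\times\{a\}$. As $P(\cL')$ is nonempty, the exchange property shows that $w$ is inactive for each of them. Thus they contribute $t\,h(\cL/w;t)$.
\end{proof}

Now let $G$ be a bipartite graph with color classes $V$ and $W$, and let $N(T)\subseteq V$ be the set of neighbors of $T\subseteq W$. Define an arrangement $\cL_G$ in $\mathbb{Q}^V$ by
\[
L_w=\Big\{x\in\mathbb{Q}^V~:~ x_v=0\text{ for }v\notin N(w),\ \ \sum_v x_v=0\Big\}.
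\]
Then $\dim L_T=|N(T)|-c(T)$ in the absence of isolated vertices, where $c(T)$ is the number of components of the subgraph induced on $T\cup N(T)$. This is the rank function of K\'alm\'an's polymatroid of hypertrees \cite{Ka13}.

For connected $G$, K\'alm\'an and Postnikov \cite{KP17} proved that the interior polynomial of this polymatroid is the $h^*$-polynomial of the root polytope of $G$. The Ehrhart ring of that polytope is $F[G]$, by \cite{OH98}. Both polynomials are multiplicative over connected components. So we have the following.

\begin{lemma}[\cite{KP17,OH98}]\label{lem:KP}
For every bipartite graph $G$, the $h$-vector of $F[G]$ is the coefficient sequence of $h(\cL_G;t)$.
\end{lemma}

\begin{example}\label{ex:theta}
Let $\Theta_n$ consist of $n\ge2$ internally disjoint paths of length three between two vertices. Let $p_j$ be the product of the variables of the two outer edges of the $j$th path, and let $q_j$ be the variable of its middle edge. The defining ideal of $F[\Theta_n]$ is generated by the $2$-minors of
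\begin{equation}\label{eq:matrix}
\begin{pmatrix}p_1&\cdots&p_n\\ q_1&\cdots&q_n\end{pmatrix}.
\end{equation}
It has height $n-1$, so the Eagon--Northcott complex is its minimal free resolution. For $2\le m\le n$, the $(m-1)$st free module has $\binom nm$ generators in each degree $2\alpha+\beta$ with $\alpha+\beta=m$ and $\alpha,\beta\ge1$. Taking the alternating sum gives
\[
h_0+h_1t+\cdots+h_st^s=(1+t)^n-t ,
\]
so that $s=n$. Over an infinite field, the last free module shows that every Artinian reduction by linear forms has socle elements in all degrees $2,\ldots,n$. For $n\geq5$, a socle element of degree $2$ rules out a $g$-element.

The example also shows that the inequalities of Theorem~\ref{main} can be tight without the $h$-vector being symmetric: here $h_i=h_{s-i}$ for all $i$ except $1$ and $s-1$.
\end{example}

\section{Flawlessness of interior polynomials}\label{sec3}

We first indicate why the induction of \cite{JKL18} does not apply directly. If $h(\cL;t)$ has degree $s$ and $w$ is not a coloop, then Lemma~\ref{lem:dc} gives
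\[
h_{s-i}(\cL)-h_i(\cL)=\big(h_{s-i}(\cL')-h_i(\cL')\big)+\big(h_{s-i-1}(\cL/w)-h_{i-1}(\cL/w)\big).
\]
Both terms are nonnegative by induction if the two minors have degrees $s$ and $s-1$. For broken circuit complexes, a drop in degree signals a parallel connection or leads to a removable series class, and these are the cases treated in \cite{JKL18}. For polymatroids this is not so.

\begin{example}\label{ex:K44}
For $G=K_{4,4}$, all four subspaces are equal and have dimension three. For every $w$, Lemma~\ref{lem:dc} reads
\[
1+9t+9t^2+t^3=(1+8t+9t^2+t^3)+t\cdot 1 .
\]
At $i=1$ the contraction contributes $-1$. This is compensated exactly by a surplus in $\cL'$, which the induction hypothesis does not record.
\end{example}

To keep track of such a surplus, we lift Lemma~\ref{lem:dc} to vector spaces. Let $\Lambda=\ext(K\oplus\kk^W)$, and let $R_i\subseteq\Lambda$ be the span of the products of $i$ vectors from $K$ with $i$ vectors from $\kk^W$. Then $R=\bigoplus_iR_i$ is a commutative graded algebra. Its linear part is $R_1\cong K\otimes\kk^W$, so every $z\in R_1$ has a rank. The following lemma is the only positivity statement that we need.

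\begin{lemma}\label{lem:lef}
Let $z\in R_1$ have rank $s$.
\begin{enumerate}[\rm (i)]
\item $z^i\neq0$ if and only if $i\le s$.
\item The map $z^{j-i}\colon R_i\to R_j$ is injective whenever $i\le j\le s-i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases $a_1,a_2,\ldots$ of $K$ and $b_1,b_2,\ldots$ of $\kk^W$ such that $z=y_1+\cdots+y_s$, where $y_p=a_p\wedge b_p$. For $C\subseteq\{1,\ldots,s\}$ put $y_C=\prod_{p\in C}y_p$. Then $z^i=i!\sum_{|C|=i}y_C$, which proves (i).

Call a monomial $m\in R$ in these bases \emph{reduced} if it is divisible by none of $y_1,\ldots,y_s$. Let $U(m)$ be the set of those $p\le s$ for which neither $a_p$ nor $b_p$ occurs in $m$. If $m\in R_d$, then $|U(m)|\ge s-2d$. The products $m\,y_C$, with $m$ reduced and $C\subseteq U(m)$, form a basis of $R$. For $m\in R_d$ and $|C|=i-d$ we have
\[
z^{j-i}\,m\,y_C=(j-i)!\sum_{\substack{C\subseteq D\subseteq U(m)\\ |D|=j-d}}m\,y_D .
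\]
So the map in (ii) is block diagonal, with one block for each reduced monomial $m$. Up to the factor $(j-i)!$, the block is the inclusion matrix of $(i-d)$-subsets in $(j-d)$-subsets of $U(m)$. We have
\[
i-d\le j-d\qquad\text{and}\qquad (i-d)+(j-d)\le s-2d\le |U(m)|.
\]
Under these conditions the inclusion matrix defines an injective map in characteristic zero, by Gottlieb's theorem \cite{Go66}.
\end{proof}

We now attach two subspaces of $R$ to an arrangement. For a subspace $L\subseteq K$, let $(L)$ be the ideal of $\ext K$ generated by $L$. Every linear form on $K\oplus\kk^W$ extends to an antiderivation of $\Lambda$, and any two of these antiderivations anticommute. Let $\partial$ be the one with $\partial K=0$ and $\partial e_v=1$ for all $v\in W$. For $S\subseteq W$, let $e_S$ be the product of the $e_v$, $v\in S$, in increasing order.

\begin{definition}\label{def:AB}
Let $\cL=(L_v)_{v\in W}$ be an arrangement in $K$.
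\begin{enumerate}[\rm (i)]
\item $A(\cL)$ is the subalgebra of $R$ generated by
\[
A_1(\cL)=\Big\{\sum_{v\in W}\ell_v\wedge e_v~:~\ell_v\in L_v,\ \ \sum_{v\in W}\ell_v=0\Big\}.
\]
\item $B_i(\cL)$ is the space of all $\xi=\sum_{|S|=i}\xi_S\wedge e_S$, with $\xi_S\in\ext^iK$, such that $\partial\xi=0$ and
\begin{equation}\label{eq:order}
\xi_S\in (L_T)^{|T|}\quad\text{for all nonempty } T\subseteq S .
\end{equation}
\end{enumerate}
\end{definition}

Since $\kk$ has characteristic zero, $A_i(\cL)$ is spanned by the powers $z^i$ with $z\in A_1(\cL)$. For $z=\sum\ell_v\wedge e_v$ in $A_1(\cL)$ we have $\partial z=-\sum\ell_v=0$, and hence $\partial(z^i)=0$. The coefficient of $e_S$ in $z^i$ is a multiple of $\bigwedge_{v\in S}\ell_v$, which satisfies \eqref{eq:order}. Therefore
\begin{equation}\label{eq:AinB}
A_i(\cL)\subseteq B_i(\cL).
\end{equation}

\begin{lemma}\label{lem:coloop}
If $w$ is a coloop of $\cL$, then $A_i(\cL)=A_i(\cL-w)$ and $B_i(\cL)=B_i(\cL-w)$ for all $i$.
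\end{lemma}

\begin{proof}
If $\sum\ell_v=0$ with $\ell_v\in L_v$, then $\ell_w\in L_w\cap L_{W-w}=0$. This gives the first equality.

For the second, the inclusion $\supseteq$ is clear. Let $\xi\in B_i(\cL)$, and let $S\subseteq W-w$ have $i-1$ elements. We must show that $\xi_{S\cup w}=0$. The coefficient of $e_S$ in $\partial\xi=0$ gives
\[
\xi_{S\cup w}=\sum_{v\notin S\cup w}\pm\,\xi_{S\cup v}.
\]
By \eqref{eq:order} with $T=S\cup v$, each $\xi_{S\cup v}$ on the right lies in $\ext^iL_{S\cup v}$. So $\xi_{S\cup w}\in\ext^i L_{W-w}$. By \eqref{eq:order} with $T=\{w\}$, it also lies in $(L_w)$, which is the kernel of $\ext K\to\ext(K/L_w)$. This map is injective on $\ext L_{W-w}$, because $L_w\cap L_{W-w}=0$. Hence $\xi_{S\cup w}=0$.
\end{proof}

For the next two lemmas, suppose that $w$ is not a coloop, and fix $\varphi$ as in \eqref{eq:generic}. Let $\iota$ be the antiderivation of $\Lambda$ that equals $\varphi$ on $K$ and vanishes on $\kk^W$. Let $\varepsilon$ be the antiderivation that sends $e_w$ to $1$ and vanishes on $K$ and on all other $e_v$. Finally, let
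\[
\pi\colon\Lambda\longrightarrow\ext\big(K/L_w\oplus\kk^{W-w}\big)
\]
be the algebra map that kills $L_w$ and $e_w$. We put $\delta=\pi\iota\varepsilon$. For $\xi=\sum\xi_S\wedge e_S$ in $R_i$, this means that
\begin{equation}\label{eq:delta}
\delta\xi=\sum_{\substack{S\subseteq W-w\\|S|=i-1}}\pm\,\pi\iota(\xi_{S\cup w})\wedge e_S .
\end{equation}
We use $\delta$ to compare $\cL$ with its minors in two ways.

\begin{lemma}\label{lem:lower}
If $w$ is not a coloop and $i\geq1$, then
\[
\dim A_i(\cL)\ge\dim A_i(\cL')+\dim A_{i-1}(\cL/w).
\]
\end{lemma}

\begin{proof}
Let $z=\sum\ell_v\wedge e_v\in A_1(\cL)$, and put $\lambda(z)=\varphi(\ell_w)$. We have $\varepsilon(z^i)=-i\,\ell_w\wedge z^{i-1}$. Since $\pi(\ell_w)=0$, it follows that
\begin{equation}\label{eq:power}
\delta(z^i)=-i\,\lambda(z)\,\pi(z)^{i-1}.
\end{equation}
The form $\lambda$ vanishes on $A_1(\cL')$. So $A_i(\cL')$ is contained in the kernel of $\delta$ on $A_i(\cL)$. It remains to prove that $\delta(A_i(\cL))$ contains $A_{i-1}(\cL/w)$.

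Let $\bar z=\sum_{v\ne w}\bar\ell_v\wedge e_v\in A_1(\cL/w)$, and lift each $\bar\ell_v$ to some $\ell_v\in L_v$. Then $\ell_w:=-\sum_{v\neq w}\ell_v$ lies in $L_w$. This gives $z\in A_1(\cL)$ with $\pi(z)=\bar z$. Next, $\varphi$ does not vanish on $L_w\cap L_{W-w}$, so there is $z_0\in A_1(\cL)$ with $\lambda(z_0)\ne0$. By \eqref{eq:power},
\[
\big(\bar z+c\,\pi(z_0)\big)^{i-1}\in\delta(A_i(\cL))
\]
for all but one value of $c\in\kk$. The left-hand side is a polynomial in $c$, so the same holds for every $c$, and in particular for $c=0$. The powers $\bar z^{\,i-1}$ span $A_{i-1}(\cL/w)$, which finishes the proof.
\end{proof}

\begin{lemma}\label{lem:upper}
If $w$ is not a coloop and $i\geq1$, then
\[
\dim B_i(\cL)\le\dim B_i(\cL')+\dim B_{i-1}(\cL/w).
\]
\end{lemma}

\begin{proof}
Let $\xi\in B_i(\cL)$. It suffices to prove the following two claims.

\medskip
\noindent{\sf Claim 1:} $\delta\xi\in B_{i-1}(\cL/w)$.

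The element $\iota\varepsilon\xi$ does not involve $e_w$, and $\pi$ commutes with $\partial$ on such elements. Hence
\[
\partial\delta\xi=\pi\partial\iota\varepsilon\xi=\pi\iota\varepsilon\partial\xi=0 .
\]
Now let $T\subseteq S\subseteq W-w$ with $|S|=i-1$. By \eqref{eq:order}, $\xi_{S\cup w}\in(L_T+L_w)^{|T|+1}$. An antiderivation lowers the exponent by at most one, so $\iota(\xi_{S\cup w})\in(L_T+L_w)^{|T|}$. Applying $\pi$ and using \eqref{eq:delta}, we obtain condition \eqref{eq:order} for $\delta\xi$ and $\cL/w$.

\medskip
\noindent{\sf Claim 2:} If $\delta\xi=0$, then $\xi\in B_i(\cL')$.

Only the conditions \eqref{eq:order} with $w\in T$ have to be checked. So let $S\subseteq W-w$ with $|S|=i-1$, and put $y=\xi_{S\cup w}$. We have $y\in(L_w)$, and $\pi\iota(y)=0$ by \eqref{eq:delta}.

We first show that $y\in(L'_w)$. Choose $\ell\in L_w$ with $\varphi(\ell)=1$, and write $y=\ell\wedge y_1+y_2$ with $y_2\in(L'_w)$. Since $\varphi$ vanishes on $L'_w$, we have $\iota(y_2)\in(L'_w)$. Therefore
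\[
0=\pi\iota(y)=\pi\big(y_1-\ell\wedge\iota(y_1)+\iota(y_2)\big)=\pi(y_1),
\]
that is, $y_1\in(L_w)$. As $\ell\wedge L_w=\ell\wedge L'_w$, it follows that $\ell\wedge y_1\in(L'_w)$. Thus $y\in(L'_w)$.

Now let $T\subseteq S$. We must show that $y\in(L_T+L'_w)^{|T|+1}$. In the first case of \eqref{eq:cases}, this is condition \eqref{eq:order} for $\cL$. In the second case $L_T\cap L'_w=0$, so $K$ has a basis containing disjoint bases of $L_T$ and $L'_w$. The ideals $(L_T)^{|T|}$ and $(L'_w)$ are spanned by monomials in this basis, and $y$ lies in both. So every monomial of $y$ has at least $|T|$ factors from $L_T$ and at least one further factor from $L'_w$. Hence $y\in(L_T+L'_w)^{|T|+1}$, as required.
\end{proof}

The two comparisons together determine both spaces.

\begin{proposition}\label{prop:hilb}
For every arrangement $\cL$ and every $i\geq0$,
\[
\dim A_i(\cL)=\dim B_i(\cL)=h_i(\cL).
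\]
\end{proposition}

\begin{proof}
We use induction on the size of $\cL$. If $W=\emptyset$, all three numbers are $1$ for $i=0$ and $0$ for $i>0$. Otherwise let $w$ be the largest element of $W$. If $w$ is a coloop, apply Lemmas~\ref{lem:dc} and~\ref{lem:coloop}.

Suppose that $w$ is not a coloop. For $i=0$ we have $A_0(\cL)=B_0(\cL)=\kk$, and $h_0(\cL)=h_0(\cL')=1$. For $i\geq1$, the induction hypothesis, Lemma~\ref{lem:lower}, inclusion \eqref{eq:AinB} and Lemma~\ref{lem:upper} give
\begin{align*}
h_i(\cL')+h_{i-1}(\cL/w)&\le\dim A_i(\cL)\\
&\le\dim B_i(\cL)\le h_i(\cL')+h_{i-1}(\cL/w).
\end{align*}
Both ends equal $h_i(\cL)$ by Lemma~\ref{lem:dc}.
\end{proof}

The main theorem now follows quickly.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $P=P(\cL)$ and $A=A(\cL)$. This is a standard graded algebra, and its Hilbert function is $(h_0,\ldots,h_s)$ by Proposition~\ref{prop:hilb}. The space $A_s$ is nonzero and is spanned by $s$th powers, so there is $z\in A_1$ with $z^s\neq0$. Since $z^{s+1}\in A_{s+1}=0$, Lemma~\ref{lem:lef}(i) shows that $z$ has rank $s$.

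Let $i\le j\le s-i$. By Lemma~\ref{lem:lef}(ii), multiplication by $z^{j-i}$ is injective on $R_i$. It is therefore injective on $A_i$, which it maps into $A_j$. So $z$ is a $g$-element of $A$, and $h_i\le h_j$.

In particular, $z\colon A_{i-1}\to A_i$ is injective for $1\le i\le\lceil s/2\rceil$. Hence the $g$-vector is the Hilbert function of the quotient of $A$ by $z$ and by all elements of degree greater than $\lceil s/2\rceil$. So it is an $O$-sequence.
\end{proof}

We can now answer Problem~\ref{prob}. For a bipartite graph $G$ with color classes $V$ and $W$, let $Z(G)$ be the space of rational $V\times W$ matrices whose nonzero entries correspond to edges of $G$, and whose row and column sums are all zero.

\begin{corollary}\label{cor:edge}
Let $G$ be a bipartite graph, and let $(h_0,\ldots,h_s)$ be the $h$-vector of $F[G]$.
\begin{enumerate}[\rm (i)]
\item The $h$-vector is strongly flawless, and its $g$-vector is an $O$-sequence.
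\item The entry $h_i$ is the dimension of the span of the $i\times i$ minors, regarded as polynomial functions on $Z(G)$. In particular, $s$ is the maximal rank of a matrix in $Z(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:KP} and Theorem~\ref{main}. For (ii), note that $A_1(\cL_G)=Z(G)$. The coordinates of $z^i$ in the monomial basis of $R_i$ are the $i\times i$ minors of $z$, multiplied by $\pm i!$. The span of the values of a polynomial map has the same dimension as the span of its coordinate functions. Now apply Proposition~\ref{prop:hilb}.
\end{proof}

\begin{example}
For the graph $\Theta_3$ of Example~\ref{ex:theta}, the space $Z(\Theta_3)$ consists of the matrices
\[
\begin{pmatrix}
0&x_1&x_2&x_3\\
x_1&-x_1&0&0\\
x_2&0&-x_2&0\\
x_3&0&0&-x_3
\end{pmatrix}
\qquad\text{with }\ x_1+x_2+x_3=0 .
\]
The entries span a space of dimension $2$. The $2\times2$ minors span the space of all quadratic forms on $Z(\Theta_3)$, which has basis $x_1x_2,\ x_1x_3,\ x_2x_3$. Every $3\times3$ minor equals $\pm x_1x_2x_3$, and the determinant vanishes. This recovers the $h$-vector $(1,2,3,1)$.
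\end{example}

Theorem~\ref{main} also applies to two other polynomials of a polymatroid $P\subseteq\mathbb{N}^W$. The \emph{exterior polynomial} of $P$ is defined like the interior polynomial, with $u+e_w-e_v$ in place of $u-e_w+e_v$ \cite{Ka13}. The \emph{support enumerator} of $P$ counts the vectors $u\in\mathbb{N}^W$ that lie below some basis according to the number of their nonzero coordinates \cite{Th26}.

\begin{corollary}
Let $P$ be representable over a field of characteristic zero. Then the conclusions of Theorem~\ref{main} hold for the exterior polynomial and for the support enumerator of $P$.
\end{corollary}

\begin{proof}
Write $P=P(\cL)$ and $a_w=\dim L_w$. Let $N$ be the kernel of the sum map $\bigoplus_w L_w\to K$. The images of the dual spaces $L_w^*$ in $N^*$ form an arrangement with rank function $T\mapsto a(T)-f(W)+f(W-T)$. Its bases are the vectors $a-u$ with $u\in P$. So its interior polynomial is the exterior polynomial of $P$.

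Next, add to $\cL$ a new smallest element whose subspace is $L_W$. The bases of the new arrangement correspond to the vectors $u\in\mathbb{N}^W$ below a basis of $P$, and $w\in W$ is inactive exactly when $u_w>0$. So its interior polynomial is the support enumerator of $P$.
\end{proof}

\section{Concluding remarks}\label{sec4}

Orient every edge of a bipartite graph from one color class to the other. Then $F[G]$ becomes a special case of the toric ring of a digraph, which is generated by the Laurent monomials $x_vx_u^{-1}$ for the arcs $u\to v$. Such a ring is normal, since incidence matrices of digraphs are totally unimodular. It is standard graded if every cycle has as many forward as backward arcs. One might hope that Corollary~\ref{cor:edge}(i) holds for all these rings. Series classes, the central configuration of \cite{JKL18}, show that it does not.

\begin{example}
Join two vertices by four internally disjoint paths, each having three forward arcs and one backward arc. The defining ideal of the toric ring is again generated by the $2$-minors of \eqref{eq:matrix}, now with $n=4$, $\deg p_j=3$ and $\deg q_j=1$. The Eagon--Northcott complex gives
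\[
h_0+\cdots+h_st^s=\frac{1-6t^4+4t^5+4t^7-t^6-t^8-t^{10}}{(1-t)^3}.
\]
So the $h$-vector is $(1,3,6,10,9,7,3,1)$. It is log-concave, but it is not flawless, because $h_3>h_4$. Thus Corollary~\ref{cor:edge} is not a consequence of total unimodularity, even in combination with log-concavity.
\end{example}

Our proof uses the representation of $P$ in an essential way, and it says nothing about other polymatroids. For matroids, representability is not needed \cite{Ch97,Sw03}. This suggests the following statement, which we have not been able to prove.

\begin{conjecture}
The interior polynomial of every polymatroid is strongly flawless, and its $g$-vector is an $O$-sequence.
\end{conjecture}

Finally, the edge ring of a graph that is not bipartite is still Cohen--Macaulay whenever it is normal, and the graphs for which this happens are known \cite{OH98}. We know of no substitute for Lemma~\ref{lem:KP} in that setting.

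\begin{question}
Is the $h$-vector of every normal edge ring flawless?
\end{question}

\end{document}
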